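\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\jBra}[1]{\langle #1\rangle}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uloc}{u_{\mathrm{loc}}}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\newcommand{\Plow}{P^{\mathrm{low}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Exterior scattering for defocusing NLS with potential]{A short proof of exterior scattering for defocusing nonlinear Schr\"odinger equations with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Soffer and Stewart that an $H^1$-bounded solution of the defocusing, mass-supercritical Schr\"odinger equation on the line with a time-dependent potential is the sum of a free wave and a weakly localized part. The proof uses one Morawetz weight, one incoming/outgoing Duhamel formula and the $L^4_tL^\infty_x$ Strichartz estimate. It also gives a stronger conclusion: the mass of the weakly localized part lies in $|x|\le t^{1/2+}$, and its kinetic energy does not spread at all.
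\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eqn:NLS}
 i\partial_t u=-\Delta u+V(x,t)u+|u|^{p-1}u,\qquad x\in\bbR,\quad t\ge0,
\end{equation}
with a real potential $V$ that decays in $x$. A solution will always be a function $u\in C([0,\infty);H^1)$ with
\begin{equation}\label{eqn:bdd}
 \sup_{t\ge0}\|u(t)\|_{H^1}<\infty .
\end{equation}
The potential may be large, attractive and time dependent, so part of the solution may stay near the origin forever. One hopes to show that everything else is free radiation.

Soffer and Stewart~\cite[Theorem 2]{SS} established a result of this kind. They assume that $p>5$ and that
\begin{equation}\label{eqn:SS-hypo}
 |V(x,t)|+\jBra{x}|\partial_xV(x,t)|\lesssim\jBra{x}^{-\sigma}\qquad\text{for some }\sigma\ge2 .
\end{equation}
They conclude that $u(t)=e^{it\Delta}u_++\uloc(t)$ with $u_+\in H^1$ and
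\begin{equation}\label{eqn:SS}
 \|\uloc(t)\|_{L^2(|x|>t^\kappa)}+\|\partial_x\uloc(t)\|_{L^2(|x|>t^\mu)}\to0
 \qquad\text{for all }\kappa>\tfrac12,\ \mu>\max(\tfrac13,\tfrac1\sigma).
\end{equation}
Our purpose is to give a much shorter proof.

\subsection{Related work}

\subsubsection{Morawetz estimates}
For $V=0$ and $p>5$, scattering in $H^1$ is due to Nakanishi~\cite{N}. Its simplest proofs use interaction Morawetz estimates, which originate in~\cite{CKSTT}. The one-dimensional estimate that we localize is from~\cite{CGT,PV}, and we derive it from conservation laws as in~\cite{GV}. Liu and Soffer~\cite{LS} proved Morawetz estimates outside an expanding ball. The idea of localizing the \emph{interaction} estimate in this way is due to~\cite{SS}.

\subsubsection{Incoming and outgoing waves}
The incoming/outgoing decomposition and the nonstationary phase bound behind it go back to Enss~\cite{E}. Tao~\cite{T} used it for large solutions of NLS, estimating incoming waves from the past and outgoing waves from the future, and~\cite{SS} follows this scheme. So do we. Recently Hassell, Jia and Wu~\cite{HJW} combined a related scheme with Strichartz estimates localized to spacetime cones, for three-dimensional solutions that are assumed to be small in a cone.

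\subsubsection{Localization of energy}
For the linear equation with $\sigma>2$, Soffer and Stewart~\cite{SS2} later showed that the kinetic energy of $\uloc$ is localized uniformly in time, with weighted bounds. For~\eqref{eqn:NLS}, they state in~\cite{SS} that they expect the energy not to spread.

\subsection{Main results}

\begin{thm}\label{thm:main}
Suppose that $p>5$ and $|V|+|\partial_xV|\lesssim\jBra{x}^{-2}$. For every solution $u$ of~\eqref{eqn:NLS} satisfying~\eqref{eqn:bdd} there is $u_+\in H^1$ such that $\uloc(t)=u(t)-e^{it\Delta}u_+$ obeys
\begin{equation}\label{eqn:mass}
 \lim_{t\to\infty}\|\uloc(t)\|_{L^2(|x|>t^\kappa)}=0\qquad\text{for every }\kappa>\tfrac12
\end{equation}
and
\begin{equation}\label{eqn:energy}
 \lim_{R\to\infty}\limsup_{t\to\infty}\|\partial_x\uloc(t)\|_{L^2(|x|>R)}=0 .
\end{equation}
\end{thm}

\begin{rmk}
The hypothesis on $V$ is weaker than~\eqref{eqn:SS-hypo}, and the conclusion gives~\eqref{eqn:SS} for every $\mu>0$. Thus Theorem~\ref{thm:main} contains~\cite[Theorem 2]{SS} and confirms the expectation just mentioned. Moreover, $\|e^{it\Delta}\phi\|_{L^2(|x|<t^\kappa)}\to0$ for $\phi\in L^2$ and $\kappa<1$, by dispersive decay and density. So~\eqref{eqn:mass} makes $\uloc$ asymptotically orthogonal to each free wave, and it determines $u_+$ uniquely.
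\end{rmk}

The paper~\cite{SS} has one other theorem, on nonradiative solutions. It follows quickly from the same Morawetz identity, so we include it. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:nonrad}
Suppose that $p>1$, that~\eqref{eqn:bdd} and~\eqref{eqn:SS-hypo} hold, and that $|x|^{1/2}u(0)\in L^2$. Suppose also that
\begin{equation}\label{eqn:nonrad}
 \lim_{t\to\infty}\int\sgn(x)\,\zeta(|x|/t^\alpha)\operatorname{Im}(\bar u\,\partial_xu)\,dx=0
\end{equation}
for some $\alpha\in(0,1)$ and some smooth nondecreasing $\zeta$ equal to $0$ near $0$ and to $1$ near $\infty$. Then
\[
 \int|x||u(x,t)|^2\,dx\lesssim\jBra{t}^{b},\qquad b=\min\Bigl(\frac12,\frac{2(p-1)}{3p+1}\Bigr).
\]
\end{thm}

When $\zeta$ is the square of the cutoff in~\cite{SS}, condition~\eqref{eqn:nonrad} is the hypothesis of~\cite[Theorem 1]{SS}. The exponent is the one obtained there for $p>7/3$, and it improves on $1/3+$ for $p\le7/3$.

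\subsection{Difficulties and a sketch of the proof}

The nonlinearity has no a priori spatial decay, so we must show that it is integrable in time outside a moving boundary $|x|=r(t)$. We first insert the weight
\[
 (\text{cutoff to }x>r(t))\times(\text{mass to the left of }x)
\]
into the ordinary Morawetz identity. The derivative of the cutoff has a favorable sign, and a few lines give an exterior $L^6_tL^\infty_x$ bound. This replaces the two-dimensional tensor equation of~\cite{SS}, the separate Morawetz estimate that controls its boundary terms, and the operator symmetrization lemmas.

Next, a single Duhamel formula expresses the solution in the exterior, apart from low frequencies, in terms of the exterior forcing alone. We use it twice. In $L^\infty$ it upgrades $L^6_tL^\infty_x$ to $L^{p-1}_tL^\infty_x$. In $L^2$ it gives convergence to $e^{it\Delta}u_+$, where $u_+$ is \emph{any} weak cluster point of $e^{-it\Delta}u(t)$. Hence no channel projection or wave operator has to be constructed.

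Finally, nothing in these steps requires $r$ to be monotone. The boundary $r=(1+t)^{1/2+}$ gives~\eqref{eqn:mass}. A boundary that dips toward the origin along a sequence of times gives~\eqref{eqn:energy}.

\section{Preliminaries}

The hypotheses of Theorem~\ref{thm:main} are in force until Section~\ref{sec:nonrad}.

\subsection{Definitions}

Write $D=-i\partial_x$ and $G=Vu+|u|^{p-1}u$. Since $H^1\subset L^\infty$, the function $G(t)$ is bounded in $H^1$, and for $R\ge1$
\begin{equation}\label{eqn:G}
 \|G(t)\|_{H^1(x>R)}\lesssim R^{-2}+\|u(t)\|_{L^\infty(x>R)}^{p-1}.
\end{equation}
The hypotheses are invariant under $x\mapsto-x$, so each estimate on the right half-line has a mirror image on the left.

Fix an exponent
\[
 \frac12<\beta\le\min\Bigl(\frac23,\frac{p-1}{p+3}\Bigr),
\]
which is possible because $p>5$. We call $\ell:[0,\infty)\to[1,\infty)$ \emph{admissible} if it is $1$-Lipschitz and $\int_0^\infty\ell^{-2\beta}\,dt<\infty$. The model case is $\ell=1+t$. Given an admissible $\ell$, define a radius and a frequency by
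\[
 r=\ell^\beta,\qquad N=4\ell^{\beta-1}.
\]
Admissibility forces $\ell(t)\to\infty$, so $r\to\infty$, $N\to0$ and $Nr=4\ell^{2\beta-1}\to\infty$. The upper bound on $\beta$ gives
\begin{equation}\label{eqn:integrable}
 r^{-2}+\dot r^2/r+N^{(p-1)/2}\lesssim\ell^{-2\beta}\in L^1(0,\infty).
\end{equation}
By concavity of the power $\beta$,
\begin{equation}\label{eqn:cone}
 r(s)\le(\ell(t)+|s-t|)^\beta\le r(t)+\tfrac14N(t)|s-t|\qquad\text{for all }s,t\ge0 .
\end{equation}
Implicit constants may depend on $u,V,p,\beta,\ell$, but never on a time.

Let $F$ be smooth and nondecreasing, with $F=0$ on $(-\infty,\frac12]$ and $F=1$ on $[1,\infty)$. With $N=N(t)$, put
\[
 \Pout=F(D/N),\qquad\Pin=F(-D/N),\qquad\Plow=1-\Pin-\Pout .
\]
The names refer to the half-line $x>0$. The symbol of $\Plow$ is a rescaled bump function supported in $|\xi|\le N$. Hence $\Plow$ is uniformly bounded on $L^\infty$, and $\|\Plow\phi\|_{L^\infty}\lesssim N^{1/2}\|\phi\|_{L^2}$.

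\subsection{Dispersive estimates}

The only result we quote is the Strichartz estimate (see, e.g., \cite[Lemma 1.1]{GV})
\begin{equation}\label{eqn:Strichartz}
 \|e^{it\Delta}\phi\|_{L^4_t(\bbR;L^\infty_x)}\lesssim\|\phi\|_{L^2}.
\end{equation}
We also need the following standard nonstationary phase bound.

\begin{lemma}\label{lem:phase}
Let $N,L>0$, $\tau\ge0$, $x_0\in\bbR$ and $q\in\{2,\infty\}$. If $\phi\in L^2\cap L^q$ vanishes for $x>x_0+N\tau/2$, then for each integer $k\ge1$,
\[
 \|F(\pm D/N)e^{\mp i\tau\Delta}\phi\|_{L^q(x>x_0+L)}\lesssim_k(NL+N^2\tau)^{-k}\|\phi\|_{L^q}.
\]
\end{lemma}

\begin{proof}
The two operators are convolutions with the oscillatory integral
\[
 K(z)=\frac1{2\pi}\int e^{i(z\xi+\tau\xi^2)}F(\xi/N)\,d\xi
\]
and with its conjugate. Only $z>L-N\tau/2$ is relevant. For such $z$ and $\xi\ge N/2$, the derivative of the phase satisfies $z+2\tau\xi\ge\max(z+N\tau,\tau\xi)$. Therefore
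\[
 |\partial_\xi^n(z+2\tau\xi)^{-1}|\lesssim_n\xi^{-n}(z+N\tau)^{-1},\qquad|\partial_\xi^nF(\xi/N)|\lesssim_n\xi^{-n}.
\]
Integrating by parts $k+1$ times gives
\[
 |K(z)|\lesssim_k\int_{N/2}^\infty\bigl(\xi(z+N\tau)\bigr)^{-k-1}d\xi\lesssim N^{-k}(z+N\tau)^{-k-1}.
\]
Integrate over $z>L-N\tau/2$ and apply Young's inequality.
\end{proof}

\section{Propagation estimates}

\subsection{The Morawetz identity}

Let $\rho=|u|^2$, $j=2\operatorname{Im}(\bar uu_x)$ and $c_p=2\frac{p-1}{p+1}>0$. The local laws for mass and momentum are
\begin{equation}\label{eqn:laws}
 \rho_t=-j_x,\qquad j_t=\partial_x\bigl(\rho_{xx}-4|u_x|^2-c_p|u|^{p+1}\bigr)-2V_x\rho .
\end{equation}
They hold in the sense of distributions: mollify~\eqref{eqn:NLS} in $x$ and pass to the limit, using $u,G\in L^\infty_tH^1_x$. Testing the second law against a real weight $a(x,t)$ gives
\begin{equation}\label{eqn:Morawetz}
 \frac{d}{dt}\int aj\,dx=\int\Bigl(a_tj+a_x\bigl(4|u_x|^2+c_p|u|^{p+1}\bigr)+a_{xx}\rho_x-2aV_x\rho\Bigr)dx .
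\end{equation}
Since $j$ and $\rho_x$ are bounded in $L^1\cap L^2$, truncation and mollification of $a$ justify~\eqref{eqn:Morawetz} whenever, locally in time, $a$ and $a_x$ are bounded and continuous and $a_t,a_{xx}\in L^\infty_tL^2_x$. This covers the weights used below.

If $\chi=\phi(x/r(t))$ with $\phi'\ge0$, then $\chi_t=-(x\dot r/r)\chi_x$. Since $|j|\le2|u||u_x|$, completing the square gives
\begin{equation}\label{eqn:square}
 \chi_tj+4\chi_x|u_x|^2\ge-\tfrac14(x\dot r/r)^2\chi_x\rho .
\end{equation}

\subsection{An exterior interaction Morawetz estimate}

\begin{prop}\label{prop:L6}
For every admissible $\ell$, $\displaystyle\int_0^\infty\|u(t)\|_{L^\infty(x>r(t))}^6\,dt<\infty$.
\end{prop}

\begin{proof}
Take $a=\chi m$, where $\chi=F(x/r(t))$ and $m(x,t)=\int_{-\infty}^x\rho(y,t)\,dy$. Then $0\le m\lesssim1$, $m_x=\rho$ and $m_t=-j$, so
\[
 a_t=\chi_tm-\chi j,\qquad a_x=\chi_xm+\chi\rho\ge0,\qquad a_{xx}=\chi_{xx}m+2\chi_x\rho+\chi\rho_x .
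\]
Insert these in~\eqref{eqn:Morawetz}, drop the nonnegative term $c_pa_x|u|^{p+1}$, and integrate $2\chi_x\rho\rho_x$ by parts:
\begin{align*}
 \frac d{dt}\int aj\ge{}&\int\chi\bigl(4\rho|u_x|^2-j^2+\rho_x^2\bigr)+\int m\bigl(\chi_tj+4\chi_x|u_x|^2\bigr)\\
 &+\int\chi_{xx}(m\rho_x-\rho^2)-2\int aV_x\rho .
\end{align*}
The first integral equals $2\int\chi\rho_x^2$, because $4\rho|u_x|^2=j^2+\rho_x^2$. The second is at least $-C\dot r^2/r$ by~\eqref{eqn:square}. The last two are $O(r^{-2})$. Since $\int aj$ is bounded, \eqref{eqn:integrable} yields $\int_0^\infty\!\int_{x>r}\rho_x^2\,dx\,dt<\infty$. Finally, for $x>r$,
\[
 |u(x)|^3\le\frac32\int_x^\infty|u||\rho_x|\lesssim\|\rho_x\|_{L^2(x>r)}.\qedhere
\]
\end{proof}

\subsection{An incoming/outgoing Duhamel formula}

Suppose that $v\in C_tL^2_x$ solves $i\partial_tv+\Delta v=g$. Given $1\le\lambda\le2$ and $0\le t_0\le t\le t_1$, we discard the forcing to the left of $\lambda r$ and solve from both ends:
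\begin{align*}
 v^{\mathrm{in}}(t)&=e^{i(t-t_0)\Delta}v(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}\one_{x>\lambda r(s)}g(s)\,ds,\\
 v^{\mathrm{out}}(t)&=e^{i(t-t_1)\Delta}v(t_1)+i\int_t^{t_1}e^{i(t-s)\Delta}\one_{x>\lambda r(s)}g(s)\,ds .
\end{align*}
Fix an integer $M\ge2/(2\beta-1)$.

\begin{lemma}\label{lem:Duhamel}
Let $q\in\{2,\infty\}$, $g\in L^\infty_t(L^2\cap L^q)$ and $0<d\le1$. Then at time $t$,
\[
 \bigl\|(1-\Plow)v-\Pin v^{\mathrm{in}}-\Pout v^{\mathrm{out}}\bigr\|_{L^q(x>(\lambda+d)r(t))}\lesssim d^{-M}\ell(t)^{-1}\|g\|_{L^\infty_tL^q_x},
\]
uniformly in $\lambda,d,t_0,t_1$.
\end{lemma}

\begin{proof}
Let $\tilde g(s)=\one_{x\le\lambda r(s)}g(s)$. By Duhamel's formula, the function to be estimated is
\[
 -i\int_{t_0}^t\Pin e^{i(t-s)\Delta}\tilde g(s)\,ds+i\int_t^{t_1}\Pout e^{i(t-s)\Delta}\tilde g(s)\,ds .
\]
Here and below the projections, $r$, $N$ and $\ell$ are taken at time $t$. By~\eqref{eqn:cone}, $\tilde g(s)$ vanishes for $x>\lambda r+N|s-t|/2$. So Lemma~\ref{lem:phase} applies to both integrands, with $x_0=\lambda r$, $L=dr$ and $\tau=|s-t|$. It remains to note that $N^{-2}\le\ell$ and $(Nr)^{-M}\le\ell^{-2}$, whence
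\[
 \int_0^\infty(dNr+N^2\tau)^{-M-1}\,d\tau\le N^{-2}(dNr)^{-M}\le d^{-M}\ell^{-1}.\qedhere
\]
\end{proof}

\section{Mass supercritical case: Integrability of the interaction}

\begin{prop}\label{prop:L1}
For every admissible $\ell$, $\displaystyle\int_0^\infty\|G(t)\|_{H^1(|x|>2r(t))}\,dt<\infty$.
\end{prop}

For $p\ge7$ this is immediate from~\eqref{eqn:G} and Proposition~\ref{prop:L6}. The following argument covers all $p>5$. Its last step is the familiar absorption over nested regions from elliptic regularity theory~\cite{GG}.

\begin{proof}
For $T>0$ and $0\le d\le1$, let
\[
 h_d(t)=\|u(t)\|_{L^\infty(x>(1+d)r(t))},\qquad Y(d)=\int_0^Th_d^{p-1}\,dt .
\]
By~\eqref{eqn:G} and symmetry, it suffices to bound $Y(1)$ independently of $T$. The constants below do not depend on $T$ or $d$.

Fix $d>0$ and put $\lambda=1+d/2$. By~\eqref{eqn:G}, we can divide $[0,T]$ into $O(1+Y(d/2))$ intervals $[t_0,t_1]$, on each of which
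\[
 \int_{t_0}^{t_1}\|G(s)\|_{L^2(x>\lambda r(s))}\,ds\le1 .
\]
On each interval form $u^{\mathrm{in}}$ and $u^{\mathrm{out}}$ as above, and set
\[
 S(t)=\|\one_{D<0}u^{\mathrm{in}}(t)\|_{L^\infty}+\|\one_{D>0}u^{\mathrm{out}}(t)\|_{L^\infty}.
\]
The multipliers $\one_{\pm D>0}$ are bounded on $L^2$ and commute with the free flow. So~\eqref{eqn:Strichartz} and Minkowski's inequality give $\|S\|_{L^4(t_0,t_1)}\lesssim1$. Summing over the intervals,
\begin{equation}\label{eqn:S}
 \int_0^TS^4\,dt\lesssim1+Y(d/2).
\end{equation}

Now $\Pin=(1-\Plow)\one_{D<0}$ and $\Pout=(1-\Plow)\one_{D>0}$, and $1-\Plow$ is bounded on $L^\infty$. Also $\|\Plow u\|_{L^\infty}+\ell^{-1}\lesssim N^{1/2}$. Hence Lemma~\ref{lem:Duhamel}, with $q=\infty$ and $d/2$ in place of $d$, gives
\begin{equation}\label{eqn:h}
 h_d\lesssim d^{-M}N^{1/2}+S .
\end{equation}
Let $B=M(p-1)$ and $0<\eta<1$. We claim that, uniformly in $\eta$,
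\[
 h_d^{p-1}\lesssim d^{-B}N^{(p-1)/2}+\eta^{p-5}S^4+\eta^{-6}h_0^6 .
\]
If $h_0\ge\eta$, the last term suffices, since $u$ is bounded. If the first term in~\eqref{eqn:h} is the larger one, the first term here suffices. In the remaining case $h_d\le\eta$ and $h_d\lesssim S$, so the middle term suffices.

Integrate the claim using~\eqref{eqn:integrable}, \eqref{eqn:S} and Proposition~\ref{prop:L6}:
\[
 Y(d)\le C\eta^{p-5}Y(d/2)+C_\eta d^{-B}.
\]
As $p>5$, we can fix $\eta$ with $C\eta^{p-5}\le2^{-B-1}$. The quantity $Z=\sup_{0<d\le1}d^BY(d)$ is finite, because $Y\lesssim T$, and it satisfies $Z\le\frac12Z+C_\eta$. Thus $Y(1)\le Z\le2C_\eta$.
\end{proof}

\begin{rmk}
In~\cite[Section 6.1]{SS} the exterior nonlinearity is placed in $L^{4/3}_tW^{1,1}_x$ directly from Morawetz decay. From an $L^6_tL^\infty_x$ bound and~\eqref{eqn:bdd}, H\"older's inequality gives this only for $p\ge13/2$. We do not see how to reach all $p>5$ without a further argument such as the one above.
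\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}

By~\eqref{eqn:bdd}, there are times $T_n\to\infty$ and $u_+\in H^1$ with $e^{-iT_n\Delta}u(T_n)\rightharpoonup u_+$ in $H^1$. We fix this $u_+$, which does not depend on $\beta$ or $\ell$. Then $\uloc$ is bounded in $H^1$ and solves $i\partial_t\uloc+\Delta\uloc=G$.

\subsection{Bounds for incoming and outgoing waves}

Let $(v,g)$ be either $(\uloc,G)$ or $(\partial_x\uloc,\partial_xG)$. We claim that for every admissible $\ell$,
\begin{equation}\label{eqn:high}
 \lim_{t\to\infty}\|(1-\Plow)v(t)\|_{L^2(|x|>3r(t))}=0 .
\end{equation}
By symmetry we consider only $x>0$. Apply Lemma~\ref{lem:Duhamel} with $q=2$, $\lambda=2$, $d=1$ and $t_1=T_n$. For fixed $t$ we have $e^{i(t-T_n)\Delta}v(T_n)\rightharpoonup0$ in $L^2$, so weak lower semicontinuity of the norm gives
\begin{align*}
 \|(1-\Plow)v(t)\|_{L^2(x>3r(t))}\le{}&\|\Pin e^{i(t-t_0)\Delta}v(t_0)\|_{L^2(x>3r(t))}\\
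 &+\int_{t_0}^\infty\|g(s)\|_{L^2(x>2r(s))}\,ds+C\ell(t)^{-1}.
\end{align*}
Split $v(t_0)$ at $x=2r(t)$. By Lemma~\ref{lem:phase} with $x_0=2r(t)$ and $L=r(t)$, the first term on the right is at most
\[
 \|v(t_0)\|_{L^2(x>2r(t))}+C\bigl(N(t)r(t)\bigr)^{-1},
\]
which tends to $0$ as $t\to\infty$. Letting $t\to\infty$ and then $t_0\to\infty$, we obtain~\eqref{eqn:high} from Proposition~\ref{prop:L1}.

\subsection{Localization of energy}

Since $\|\Plow\partial_x\uloc\|_{L^2}\lesssim N\to0$, \eqref{eqn:high} gives
\begin{equation}\label{eqn:energy-r}
 \|\partial_x\uloc(t)\|_{L^2(|x|>3r(t))}\to0\qquad\text{for every admissible }\ell .
\end{equation}
If~\eqref{eqn:energy} fails, there are $c>0$ and times $s_n\to\infty$ with $\|\partial_x\uloc(s_n)\|_{L^2(|x|>3\cdot2^n)}\ge c$. Define
\[
 \ell(t)=\inf_{n\ge0}\bigl(2^n+|t-s_n|\bigr).
\]
This function is $1$-Lipschitz and at least $1$. It is admissible, because
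\[
 \int_0^\infty\ell^{-2\beta}\,dt\le\sum_n\int_\bbR(2^n+|s|)^{-2\beta}\,ds\lesssim\sum_n2^{n(1-2\beta)}<\infty .
\]
But $r(s_n)\le2^n$, which contradicts~\eqref{eqn:energy-r}. This proves~\eqref{eqn:energy}.

\subsection{Localization of mass}

Given $\kappa>1/2$, choose $\beta<\kappa$ and $\ell=1+t$. By~\eqref{eqn:high}, only $\Plow\uloc$ remains to be estimated. Let $t\ge1$ and $0\le\tau\le t$, and write $r=r(t)$, $N=N(t)$. The $k$th derivative of the symbol of $\Plow e^{i\tau\Delta}$ is
\[
 O_k\bigl((N^{-1}+N\tau+\tau^{1/2})^k\bigr)=O_k(r^k).
\]
By Plancherel, $\|x^k\Plow e^{i\tau\Delta}\phi\|_{L^2}\lesssim_kr^k\|\phi\|_{L^2}$ if $\phi$ is supported in $|x|\le2r$. Taking $k(\kappa-\beta)\ge2$, we get for every $\phi\in L^2$
\[
 \|\Plow e^{i\tau\Delta}\phi\|_{L^2(|x|>t^\kappa)}\lesssim t^{-2}\|\phi\|_{L^2}+\|\phi\|_{L^2(|x|>2r(t))}.
\]
Duhamel's formula from time $0$ now gives
\[
 \|\Plow\uloc(t)\|_{L^2(|x|>t^\kappa)}\lesssim t^{-1}+\|\uloc(0)\|_{L^2(|x|>2r(t))}+\int_0^t\|G(s)\|_{L^2(|x|>2r(t))}\,ds .
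\]
The last integrand tends to $0$ for each $s$. It is dominated by $\|G(s)\|_{L^2(|x|>2r(s))}$, which is integrable by Proposition~\ref{prop:L1}. So the right-hand side tends to $0$. This proves~\eqref{eqn:mass} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Bounds for localized nonradiative states}\label{sec:nonrad}

We prove Theorem~\ref{thm:nonrad} by the strategy of~\cite{LS,SS}, with a different weight. Formulas~\eqref{eqn:laws}--\eqref{eqn:square} hold for all $p>1$. The moment $X(t)=\int|x|\rho\,dx$ is locally bounded, since $\rho_t=-j_x$ and $j$ is bounded in $L^1$.

Let $\phi$ be smooth, odd and nondecreasing, with $\phi(\infty)=1$ and $y\phi'(y)\in L^1$, and let $0<\theta<1$. The function $A(x,t)=\int_0^x\phi(z/t^\theta)\,dz$ satisfies $A=|x|+O(t^\theta)$ and $A_t=O(t^{\theta-1})$. Testing $\rho_t=-j_x$ against $A$ gives, for $t\ge1$,
\begin{equation}\label{eqn:X}
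 X(t)=\int_1^tJ(s)\,ds+O(t^\theta),\qquad J(t)=\int\phi(x/t^\theta)j\,dx .
\end{equation}
With $\phi(y)=\sgn(y)\zeta(|y|)$ and $\theta=\alpha$, hypothesis~\eqref{eqn:nonrad} shows that $X(t)=o(t)$.

Now take $\theta=b$ and $\phi'(y)=c\,y^n\jBra{y}^{-n-3}$. Here $n$ is an even integer with $n\ge\nu:=2\frac{p+1}{p-1}$, and $c$ is chosen so that $\phi(\infty)=1$. Then $y^2\phi'$ is bounded, and
\[
 |\phi'''|+|y|^{-3}|\phi|\lesssim(1+y^{-2})\phi'.
\]
Put $r=t^b$ and $y=x/r$, and use $a=\phi(y)$ in~\eqref{eqn:Morawetz}. Integrating $a_{xx}\rho_x$ by parts and using~\eqref{eqn:square} and $|V_x|\lesssim|x|^{-3}$, we find
\[
 J'(t)\ge\int\frac{\phi'(y)}r\Bigl(c_p\rho^{\frac{p+1}2}-Cr^{-2}(1+y^{-2})\rho\Bigr)dx-Ct^{b-2}.
\]
If $p\ge5$, then $b=1/2$. As $(1+y^{-2})\phi'$ is bounded, the integral is at least $-Cr^{-3}=-Ct^{b-2}$. If $p<5$, then $\nu b=2-b$, and Young's inequality bounds the integral from below by
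\[
 -Cr^{-\nu}\int(1+y^{-2})^{\nu/2}\phi'(y)\,dy\ge-Ct^{b-2}.
\]
In both cases $J(t)-C't^{b-1}$ is nondecreasing for some $C'$. Its time averages tend to $0$, by~\eqref{eqn:X} and $X=o(t)$, so it is nonpositive. Inserting $J\le C't^{b-1}$ in~\eqref{eqn:X} gives $X(t)\lesssim t^b$ for $t\ge1$.\qed

\end{document}
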